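\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Bipyramids and the Birkhoff-Lewis upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every real $t\ge4$ and every $n\ge5$ the bipyramid is the unique maximal planar graph on $n$ vertices whose chromatic polynomial has the largest absolute value at $t$. In particular, the upper bound conjectured by Birkhoff and Lewis in 1946 holds at every point of $[4,\infty)$. The bipyramid also maximizes all Taylor coefficients at $t=5$. As an application, we determine the simple planar cubic graphs with the most $3$-edge-colorings.
\end{abstract}

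\maketitle

\section{Introduction}

Let $G$ be a maximal planar graph with $n\ge3$ vertices and let $\chi(G,t)$ be its chromatic polynomial. Since $G$ contains a triangle,
$$Q(G)=\frac{\chi(G,t)}{t(t-1)(t-2)}$$
is a monic polynomial of degree $n-3$. How large it can be is an old question. By Whitney's theorem \cite{Wh}, the coefficients of $\chi(G,t)$ count the faces of a broken circuit complex. Wilf \cite{W} bounded them from above by finding many disjoint broken circuits, and Le and R\"omer \cite[Theorem 4.11]{LR} improved his bounds in their study of broken circuit ideals that are complete intersections.

In the range of $t$ that matters for coloring, the expected bounds go back to Birkhoff and Lewis \cite{BL}; see also \cite{Ja,Wo}.

\begin{conjecture}\label{cj}
For every maximal planar graph $G$ with $n$ vertices and every real $t\ge4$,
$$(t-3)^{n-3}\le Q(G)\le(t-2)^{n-3}.$$
More strongly, both inequalities hold coefficientwise in powers of $t-4$.
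\end{conjecture}

Birkhoff and Lewis proved both inequalities coefficientwise in powers of $t-5$, and hence for $t\ge5$. At $t=4$ the lower bound is the four color theorem, and the upper bound is also known; see \cite{BH}. Royle \cite{R} showed that real roots of $Q(G)$ can approach $4$ from below. We know of no proof in the literature of either inequality on the whole interval $(4,5)$.

The lower bound is attained by the graphs obtained from a triangle by repeatedly inserting vertices of degree $3$. The upper bound is attained by no maximal planar graph with $n\ge4$. In this paper we prove the upper bound for all real $t\ge4$, and we replace it by the exact maximum. The {\it bipyramid} on $n\ge5$ vertices consists of an $(n-2)$-cycle and two non-adjacent vertices joined to every vertex of the cycle. We show (Theorem \ref{main}) that for all $n\ge 5$ and $t\ge4$,
$$|Q(G)|\le\frac{(t-2)^{n-3}+(-1)^n}{t-1}+\frac{(t-3)^{n-2}+(-1)^n(t-3)}{t-2},$$
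with equality only for the bipyramid. This inequality also holds coefficientwise in powers of $t-5$, which gives the sharp form of the upper bound of Birkhoff and Lewis. Their original bound holds coefficientwise already in powers of $t-9/2$ (Proposition \ref{half}). We do not settle the lower bound in Conjecture \ref{cj}, nor the coefficientwise upper bound at $t=4$.

The classical method removes a vertex of degree at most $5$. For $t<5$ a vertex of degree $5$ produces a negative term, and near $t=4$ taking absolute values loses too much. In that range we use instead that gluing plane discs along their boundary defines a positive semidefinite form when $t\ge4$. This positivity is well known; see \cite{T,FK}. Jones \cite{Jo} applied it to pairs of trees, and for Hamiltonian triangulations the bound $|Q(G)|\le(t-2)^{n-3}$ is implicit in his construction. To reach the sharp bound, we cut $G$ along a cycle that misses three suitably chosen vertices, using a theorem of Thomas and Yu \cite{TY}.

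By duality, the case $t=4$ shows that the prism has more $3$-edge-colorings than any other connected simple planar cubic graph of the same order (Corollary \ref{prism}). This settles the planar case of an extremal problem of Bessy and Havet \cite{BH}.

Section 2 collects the reduction formulas and the two results we quote. Section 3 treats bipyramids and proves a first coefficientwise bound. Section 4 deals with graphs of minimum degree five. The main theorem and its consequences are in Section 5.

\section{Preliminaries}

Graphs may have parallel edges, and a graph with a loop has chromatic polynomial $0$. A {\it triangulation} is a loopless graph with at least three vertices, embedded in the sphere so that every face is an open disc bounded by three edges. The simple triangulations are the maximal planar graphs. Throughout we write
$$x=t-4,\qquad s=t-3,\qquad u=t-2.$$
For a triangulation $G$ with $n$ vertices we define $Q(G)$ as above and put
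$$\rho(G)=Q(G)/u^{n-3}.$$

For real $c$ and polynomials $f,g$, we write $f\preceq_c g$ if, in the expansions in powers of $t-c$, each coefficient of $f$ is in absolute value at most the corresponding coefficient of $g$. Such relations can be added and multiplied. They imply $f\preceq_{c'}g$ for $c'\ge c$, and $|f(t)|\le g(t)$ for $t\ge c$. We call a polynomial {\it positive} if its expansion in powers of $x$ has non-negative coefficients and a nonzero constant term.

A {\it digon} is a pair of parallel edges. A cycle is {\it separating} if there are vertices on both sides of it. Cutting a triangulation $G$ along a digon, and identifying the two edges on each side, gives two smaller triangulations $G_1,G_2$. The same is true if we cut along a separating triangle. In both cases the formula for the chromatic polynomial of a clique sum gives
\begin{equation}\label{glue}
\rho(G)=\rho(G_1)\rho(G_2).
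\end{equation}
For a separating triangle this says $Q(G)=Q(G_1)Q(G_2)$. Repeated cutting along digons decomposes $G$ into simple triangulations, which we call its {\it pieces}.

The next formulas are classical; see \cite{BL}. When two vertices of a face are identified, we delete one edge of each new face of length $2$. The result is then a triangulation or has a loop, and in the latter case we set $Q=0$.

\begin{lemma}\label{red}
Let $v$ be a vertex of degree $d$ in a triangulation $G$, with distinct neighbors $v_0,\ldots,v_{d-1}$ in cyclic order.
\begin{enumerate}[\rm(i)]
\item Let $d=4$. Put $F=G-v+v_0v_2$. Let $X$ and $Y$ arise from $G-v$ by identifying $v_0$ with $v_2$, and $v_1$ with $v_3$, respectively. Then
$$Q(G)=xQ(F)+sQ(X)+Q(Y).$$
\item Let $d=5$. Put $F=G-v+v_0v_2+v_0v_3$. Let $X_i$ arise from $G-v$ by identifying $v_{i-1}$ with $v_{i+1}$, with indices modulo $5$. Then
$$Q(G)=(x-1)Q(F)+x\big(Q(X_1)+Q(X_4)\big)+Q(X_0)+Q(X_2)+Q(X_3).$$
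\end{enumerate}
\end{lemma}

\begin{proof}
In a proper coloring of a cycle of length $d\le5$, no color occurs three times. Hence a coloring of $G-v$ extends to $v$ in $t-d+k$ ways, where $k$ is the number of pairs of neighbors of $v$ with equal colors. So $\chi(G,t)$ is $(t-d)\chi(G-v,t)$ plus the chromatic polynomials of all the identified graphs. Now substitute $\chi(G-v,t)=\chi(F,t)+\chi(X,t)$ in (i), and $\chi(G-v,t)=\chi(F,t)+\chi(X_1,t)+\chi(X_4,t)$ in (ii).
\end{proof}

Let $NC_k$ be the set of non-crossing partitions of $k$ cyclically ordered points. For $\sigma,\tau\in NC_k$, let $|\sigma\vee\tau|$ be the number of blocks of their join in the lattice of all partitions. Tutte \cite{T} determined the factors of the determinant of the matrix below; see also \cite{DGG}.

\begin{theorem}\label{tutte}
The determinant of $M_k(t)=(t^{|\sigma\vee\tau|})_{\sigma,\tau\in NC_k}$ is a nonzero polynomial whose roots all lie in $[0,4)$.
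\end{theorem}

For a positive integer $t$, the matrix $M_k(t)$ is the Gram matrix of the indicator functions of the sets of $t$-colorings that are constant on the blocks of $\sigma$. By continuity, Theorem \ref{tutte} therefore implies that $M_k(t)$ is positive definite for all real $t\ge4$.

A maximal planar graph with at least five vertices and no separating triangle is $4$-connected. We will apply to it the following result from \cite{TY}.

\begin{theorem}\label{ty}
Deleting any two vertices from a $4$-connected planar graph leaves a Hamiltonian graph.
\end{theorem}

\section{Bipyramids and a first bound}

For $n\ge4$ define
$$B_n=\frac{u^{n-3}+(-1)^n}{u+1}+\frac{s^{n-2}+(-1)^ns}{u}.$$
For $n\ge5$ this is $Q$ of the bipyramid on $n$ vertices, as one sees by distinguishing whether its two apices have the same color. The first values are
$$B_4=u,\qquad B_5=s^2,\qquad B_6=s^3+2s+1,\qquad B_7=s^4+3s^2+s.$$
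Since $Q(K_4)=s$, it is convenient to put $A_4=s$ and $A_n=B_n$ for $n\ge5$.

\begin{lemma}\label{bip}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item $B_n=xB_{n-1}+sB_{n-2}+u^{n-5}$ for $n\ge6$.
\item For $n\ge5$, the polynomials $B_n$ and $u^{n-3}-B_n$ are positive, and $B_n\preceq_4 su^{n-4}$.
\item $B_n-sB_{n-1}$ is positive for $n\ge6$.
\item $B_{k+l-3}-A_kA_l$ is positive for $k,l\ge4$, unless $k=l=4$.
\item For $t\ge4$ we have
$$\Big|\frac{B_n}{u^{n-3}}-\frac1{u+1}-\Big(\frac su\Big)^{n-2}\Big|<u^{3-n}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is checked by substitution. Statement (v) holds because $0<\frac1{u+1}+\frac su<1$. Statement (ii) follows from (i) by induction, since
\begin{equation}\label{four}
xu^{n-4}+(s+1)u^{n-5}=su^{n-4}.
\end{equation}

(iii) Put $D_n=B_n-sB_{n-1}$. By (i), $D_{n+1}=u^{n-4}-D_n$. Both $D_6=2s+1$ and $u^2-D_6=s^2$ are positive. By induction, $D_n$ and $u^{n-4}-D_n$ are positive for all $n\ge6$.

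(iv) We may assume $k\le l$, and we use induction on $k+l$. As $A_4=s$ and $A_5=s^2$, the cases $k=4$ and $k=5$ follow from (iii). For $k=l=6$ we compute
$$B_9-B_6^2=(s^4-1)+4s^3+s(3s-2),$$
which is positive. For $k\ge6$ and $l\ge7$, statement (i) gives
\begin{align*}
B_{k+l-3}-B_kB_l={}&x(B_{k+l-4}-B_kB_{l-1})+s(B_{k+l-5}-B_kB_{l-2})\\
&+u^{l-5}(u^{k-3}-B_k).
\end{align*}
This is positive by (ii) and the induction hypothesis.
\end{proof}

\begin{proposition}\label{half}
Every triangulation $G$ with $n$ vertices satisfies $Q(G)\preceq_{9/2}u^{n-3}$.
\end{proposition}

\begin{proof}
We use induction on $n$. The claim is clear for $K_3$ and $K_4$. By (\ref{glue}) we may assume that $G$ is simple, has no separating triangle, and has $n\ge5$. Then $G$ has a vertex of degree $4$ or $5$. In the first case the claim follows from Lemma \ref{red}(i) and (\ref{four}). In the second case note that $x-1\preceq_{9/2}x$. So Lemma \ref{red}(ii) yields
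$$Q(G)\preceq_{9/2}xu^{n-4}+(2x+3)u^{n-5}=(x^2+4x+3)u^{n-5}\preceq_{9/2}u^{n-3}.\qedhere$$
\end{proof}

\section{Minimum degree five}

In this section $t\ge4$ is a real number. Put
$$r=s/u,\qquad b=B_7/u^4=r-3r^3+3r^4.$$

\subsection{Doubles of discs}

A cycle $C$ of length at least $3$ divides a triangulation into two triangulated discs. The {\it double} $D\Delta$ of such a disc $\Delta$ is the triangulation obtained by gluing two copies of $\Delta$ along $C$. The chords of $C$ cut $\Delta$ into smaller discs, its {\it cells}. Each chord becomes a digon in $D\Delta$, so by (\ref{glue}),
\begin{equation}\label{cells}
\rho(D\Delta)=\prod_{\Gamma\text{ a cell of }\Delta}\rho(D\Gamma).
\end{equation}
A cell consisting of a single triangle contributes the factor $1$.

\begin{lemma}\label{cs}
Let a cycle $C$ divide a triangulation $G$ into discs $\Delta_1$ and $\Delta_2$. Then $\rho(D\Delta_i)\ge0$ for $i=1,2$, and
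$$\rho(G)^2\le\rho(D\Delta_1)\rho(D\Delta_2).$$
\end{lemma}

\begin{proof}
Let $k$ be the length of $C$. For a set $E$ of edges of $\Delta_i$, the components of $(V(\Delta_i),E)$ induce a non-crossing partition $\sigma(E)$ of $V(C)$. Let $c(E)$ be the number of components disjoint from $C$. Define a vector $f_i$ indexed by $NC_k$ by
$$f_i(\sigma)=\sum_{E:\ \sigma(E)=\sigma}(-1)^{|E|}t^{c(E)}.$$
Duplicating the edges of $C$ does not change a chromatic polynomial. Thus the expansion of the chromatic polynomial over all sets of edges gives
$$\chi(G,t)=f_1^{T}M_k(t)f_2,\qquad \chi(D\Delta_i,t)=f_i^{T}M_k(t)f_i.$$
The matrix $M_k(t)$ is positive definite, and the number of vertices of $G$ is the mean of the numbers of vertices of the two doubles. The lemma now follows from the Cauchy-Schwarz inequality.
\end{proof}

Two kinds of cells will occur besides triangles. The first is the wheel $W_d$ with one interior vertex, of degree $d$. Its double is a bipyramid. So Lemma \ref{bip}(ii) gives
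\begin{equation}\label{wheel}
\rho(DW_5)=b,\qquad \rho(DW_d)\le r\quad\text{for }d\ge3.
\end{equation}
The second is the chordless disc $\Gamma_d$, for $d\ge3$, with exactly two interior vertices $a$ and $c$. These are adjacent, have degrees $5$ and $d$, and have exactly two common neighbors.

\begin{lemma}\label{pair}
We have $\rho(D\Gamma_d)\le rb$ for all $d\ge5$.
\end{lemma}

\begin{proof}
Put $\nu_d=\rho(D\Gamma_d)$. We first show that $\nu_d\le b$ for all $d\ge3$. Choose a face of $\Gamma_d$ that contains $c$ and a boundary edge. In $D\Gamma_d$, move this face from one copy of $\Gamma_d$ to the other. This divides $D\Gamma_d$ into two new discs. The cells of the first are $W_5$ and triangles, and those of the second are $\Gamma_d$ and a triangle. By Lemma \ref{cs} and (\ref{cells}), we have $\nu_d\ge0$ and $\nu_d^2\le b\nu_d$. Hence $\nu_d\le b$.

Now let $d\ge5$. There are $d-3\ge2$ boundary vertices adjacent to $c$ but not to $a$. Let $y,p,p'$ be consecutive boundary vertices, where $y$ is a common neighbor of $a$ and $c$, and $p,p'$ are not adjacent to $a$. In $D\Gamma_d$ the neighbors of $p$ are $y,c,p',\bar c$, where $\bar c$ is the second copy of $c$. Apply Lemma \ref{red}(i) at $p$ with $v_0=y$ and $v_2=p'$. Then $F=D\Gamma_{d-1}$ and $X=D\Gamma_{d-2}$. The graph $Y$, in which $c$ and $\bar c$ are identified, is the double of a disc whose cells are $W_5$ and triangles. Therefore
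$$\nu_d=\frac xu\,\nu_{d-1}+\frac s{u^2}\,\nu_{d-2}+\frac b{u^2}\le\frac{xu+s+1}{u^2}\,b=rb.\qedhere$$
\end{proof}

\subsection{Graphs without separating triangles}

\begin{proposition}\label{five}
Let $G$ be a maximal planar graph of minimum degree $5$ with no separating triangle. Then $|\rho(G)|\le b\sqrt r$.
\end{proposition}

\begin{proof}
By Euler's formula, $G$ has at least twelve vertices of degree $5$. Let $a$ be one of them. Call the cycle through the neighbors of a vertex its {\it link}. Five vertices are adjacent to $a$, and at most five further vertices have a link sharing an edge with the link of $a$. So there is a vertex $a'\ne a$ of degree $5$ with neither property.

By Theorem \ref{ty}, the graph $G-a-a'$ has a Hamiltonian cycle $C$, of length at least $10$. It divides $G$ into discs $\Delta_1,\Delta_2$, where we may assume that $a$ lies in $\Delta_2$. The cells of these discs are triangles and the two wheels around $a$ and $a'$. Call a vertex of $C$ an {\it ear} if it has degree $2$ in $\Delta_1$.

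We claim that some ear $c$ is adjacent to at most one of $a,a'$. The cells of $\Delta_1$ form a tree under adjacency along chords. This tree has at least two leaves, and each triangular leaf contains an ear. If $a'$ lies in $\Delta_1$, then at least one leaf is a triangle, and its ear is not adjacent to $a'$. If $a'$ lies in $\Delta_2$, then there are two ears. Were both adjacent to $a$ and $a'$, the two wheels would be cells of $\Delta_2$ with two common vertices. They would then share a chord, contrary to the choice of $a'$. This proves the claim.

Move the triangle at $c$ from $\Delta_1$ to $\Delta_2$. We obtain a division of $G$ into two discs whose interior vertices are exactly $a,a',c$. Let $d\ge5$ be the degree of $c$. If $c$ is adjacent to neither $a$ nor $a'$, the cells other than triangles are $W_5,W_5,W_d$. Otherwise they are $W_5$ and $\Gamma_d$, because adjacent vertices of $G$ have exactly two common neighbors. In both cases Lemma \ref{cs}, (\ref{cells}), (\ref{wheel}) and Lemma \ref{pair} give $\rho(G)^2\le rb^2$.
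\end{proof}

For $t\ge9/2$ we will use Lemma \ref{red}(ii) instead. The following lemma keeps the reduced graphs simple.

\begin{lemma}\label{simple}
A graph $G$ as in Proposition \ref{five} has a vertex $v$ of degree $5$ for which the graphs $F,X_0,\ldots,X_4$ of Lemma \ref{red}(ii) are all simple triangulations.
\end{lemma}

\begin{proof}
The link of every vertex is an induced cycle. So it is enough to find a vertex of degree $5$ that lies on no separating $4$-cycle. We may assume that $G$ has a separating $4$-cycle. Choose one, $C$, together with a side $\Delta$, so that $\Delta$ has as few interior vertices as possible.

The cycle $C$ has no chord, since $G$ has no separating triangle. Hence every vertex of $C$ has degree at least $3$ in $\Delta$. By Euler's formula,
$$\sum_{w\text{ interior}}(6-\deg w)=6-\sum_{w\in C}(4-\deg_\Delta w)\ge2.$$
So some interior vertex $v$ has degree $5$.

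Suppose that $v$ lies on a separating $4$-cycle $vywy'$. By minimality this cycle is not contained in $\Delta$. Thus $w$ lies outside $\Delta$ and $y,y'$ lie on $C$. The vertices $y,y'$ are non-adjacent, as otherwise the cycle would have a chord. So the path $yvy'$ divides $\Delta$ into two discs bounded by $4$-cycles. By minimality neither has an interior vertex. Then $\deg v\le4$, a contradiction.
\end{proof}

\section{The extremal theorem}

\begin{theorem}\label{main}
Let $G$ be a maximal planar graph with $n\ge5$ vertices.
\begin{enumerate}[\rm(i)]
\item For every real $t\ge4$ we have $|Q(G)|\le B_n$. Equality holds at some $t\ge4$ if and only if $G$ is the bipyramid.
\item $Q(G)\preceq_5B_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$ and distinguish three cases. Fix $t\ge4$.

Case 1: $G$ has a separating triangle. Then $Q(G)=Q(G_1)Q(G_2)$, where $G_1,G_2$ are maximal planar graphs with $k,l\ge4$ vertices and $k+l-3=n$. If $k=l=4$, then $G$ is the bipyramid on five vertices. Otherwise the induction hypothesis and Lemma \ref{bip}(iv) give $|Q(G)|\le A_kA_l<B_n$ and $Q(G)\preceq_5B_n$.

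From now on $G$ has no separating triangle, so its minimum degree is $4$ or $5$. Then $n\ge6$, and for $n=6$ the graph $G$ is the octahedron, which is a bipyramid. So we assume $n\ge7$.

Case 2: $G$ has a vertex $v$ of degree $4$. Its link $v_0v_1v_2v_3$ is an induced cycle. Suppose that $v_0,v_2$ have a common neighbor $w\notin\{v,v_1,v_3\}$ and that $v_1,v_3$ have a common neighbor $w'\notin\{v,v_0,v_2\}$. By planarity $w=w'$. All the triangles $wv_iv_{i+1}$ are then faces, so $n=6$, which we excluded. By symmetry we may thus assume that there is no such $w$.

The graphs $F$ and $X$ of Lemma \ref{red}(i) are then simple, and the induction hypothesis applies to them. The graph $Y$ is a triangulation with $n-2$ vertices. By the induction hypothesis and Lemma \ref{bip}(ii), each piece of $Y$ other than $K_3$ satisfies $|\rho|\le r<1$. Hence $|Q(Y)|\le u^{n-5}$ by (\ref{glue}), and Lemma \ref{bip}(i) gives
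$$|Q(G)|\le xB_{n-1}+sB_{n-2}+u^{n-5}=B_n.$$
Since $Q(Y)\preceq_5u^{n-5}$ by Proposition \ref{half}, the same computation proves (ii).

If $|Q(G)|=B_n$, then all pieces of $Y$ are triangles. The underlying simple graph of $Y$ then has $2(n-2)-3$ edges, whereas $Y$ has $3(n-2)-6$ edges. Each of the $n-5$ surplus edges comes from its own common neighbor of $v_1$ and $v_3$ outside $\{v,v_0,v_2\}$. So $v_1$ and $v_3$ are adjacent to all other vertices, and $G$ is the bipyramid.

Case 3: $G$ has minimum degree $5$. Then $n\ge12$. We prove (ii) and the strict inequality $|Q(G)|<B_n$. Choose $v$ as in Lemma \ref{simple}. By Lemma \ref{red}(ii) and the induction hypothesis,
\begin{equation}\label{step}
|Q(G)|\le|x-1|B_{n-1}+(2x+3)B_{n-2}.
\end{equation}
In the same way, $Q(G)\preceq_5(x-1)B_{n-1}+(2x+3)B_{n-2}$. By Lemma \ref{bip}(i)--(iii), the polynomial
$$B_n-(x-1)B_{n-1}-(2x+3)B_{n-2}=(B_{n-1}-sB_{n-2})+(u^{n-5}-B_{n-2})$$
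is positive. This proves (ii), and also the strict inequality for $t\ge5$.

Next let $9/2\le t\le5$. Then $|x-1|\le x$, so (\ref{step}) and Lemma \ref{bip}(i) give
$$B_n-|Q(G)|\ge u^{n-5}-uB_{n-2}.$$
Here $u\le3$ and $r\le2/3$. By Lemma \ref{bip}(v),
$$\frac{B_{n-2}}{u^{n-5}}<\frac1{u+1}+\Big(\frac23\Big)^8+2^{-7}<\frac1{u+1}+\frac1{12}\le\frac1u.$$
Hence $|Q(G)|<B_n$.

Finally, let $4\le t\le9/2$, so that $1/2\le r\le3/5$. The derivative of $b=r-3r^3+3r^4$ with respect to $r$ equals $1/4$ at $r=1/2$, and it increases for $r\ge1/2$. Thus $b$ is at most its value $0.3408$ at $r=3/5$. Proposition \ref{five} and Lemma \ref{bip}(v) now yield
$$|\rho(G)|\le0.3408\sqrt{3/5}<0.27<\frac27-2^{-9}<\frac{B_n}{u^{n-3}}.$$
This completes the proof.
\end{proof}

The upper bound of Birkhoff and Lewis follows, and parallel edges may be allowed.

\begin{corollary}\label{upper}
Let $G$ be a triangulation with $n$ vertices and let $t\ge4$ be real. Then
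$$|\chi(G,t)|\le t(t-1)(t-2)^{n-2},$$
with equality if and only if all pieces of $G$ are triangles.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{bip}(ii), each piece other than $K_3$ satisfies $|\rho|\le r<1$. Now apply (\ref{glue}).
\end{proof}

The dual of the bipyramid on $m+2$ vertices is the prism $C_m\times K_2$. Theorem \ref{main} therefore says that, for every real $t\ge4$, the prism uniquely maximizes the absolute value of the flow polynomial among $3$-connected planar cubic graphs with $2m$ vertices. For $t=4$ the connectivity assumption can be weakened.

\begin{corollary}\label{prism}
Let $H$ be a connected simple planar cubic graph with $2m\ge6$ vertices. The number of proper $3$-edge-colorings of $H$ is at most $2^m+8$ if $m$ is even, and at most $2^m-2$ if $m$ is odd. Equality holds only for the prism.
\end{corollary}

\begin{proof}
We may assume that $H$ has no bridge, as otherwise it has no such coloring. Its dual $G$ is then a triangulation with $m+2$ vertices. By Tait's correspondence, the number of colorings is $\chi(G,4)/4$, which is the value of $6Q(G)$ at $t=4$. The stated bounds are the values of $6B_{m+2}$ at $t=4$. If $G$ is simple, Theorem \ref{main} applies.

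Otherwise choose a digon of $G$. On each side of it choose a minimal disc bounded by a digon. Closing up these discs gives two simple triangulations. Neither is $K_3$, because $H$ is simple and so $G$ has no vertex of degree $2$. In particular $m\ge4$. By (\ref{glue}) and Corollary \ref{upper} we get $\rho(G)\le r^2=1/4$ at $t=4$. On the other hand, $B_{m+2}/2^{m-1}\ge5/16$ at $t=4$ for all $m\ge4$. So the inequality is strict in this case.
\end{proof}

\end{document}
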